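\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}_{\Omega}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Universal backprojection is exact only for ellipsoids]
{A short proof that the universal backprojection formula is exact only for ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal backprojection formula recovers a function supported inside an
ellipsoid from its means over the spheres centered on that ellipsoid.
Agranovsky and Kunyansky showed that it fails for every other smooth closed
convex hypersurface. We give a short, self-contained proof of their theorem.
An inversion centered at the reconstruction point shows that, if the formula
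is exact, then $e^{ip(\xi)}+e^{-ip(-\xi)}$ has a compactly supported Fourier
transform, where $p$ is the Minkowski functional of the domain. This function
is therefore smooth, and its first two derivatives at the origin give the
equation of an ellipsoid. Exactness is needed at one point only.
\end{abstract}
\maketitle

\emph{Keywords:} spherical means, universal backprojection formula, Minkowski
functional, characterization of ellipsoids

\section{Introduction}

\subsection{The problem and the main result}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with boundary
$\Gamma$ and exterior unit normal $\nu_x$. In thermo- and photoacoustic
tomography (see the survey \cite{KK}) one has to find a function
$f\in C_c^\infty(\Omega)$ from its spherical means
\[
\M f(x,r)=\frac1{|\Sph|}\int_{\Sph}f(x+r\theta)\,dS(\theta),
\qquad x\in\Gamma,\ r>0 .
\]
Put $\mathcal D_r=(2r)^{-1}\partial_r$. The \emph{universal backprojection} of
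these data at a point $x_0\in\Omega$ is
\begin{multline}\label{E:even}
[\N\M f](x_0)=\frac{(-1)^{\frac{n-2}2}|\Sph|}{2\pi^n}\\
\times\int_\Gamma\nu_x\cdot(x_0-x)\ \mathrm{p.v.}\!\int_0^\infty
\frac{[\partial_r\mathcal D_r^{n-2}r^{n-2}\M f](x,r)}{r^2-|x_0-x|^2}\,dr\,dS(x)
\end{multline}
for even $n$, and
\begin{multline}\label{E:odd}
[\N\M f](x_0)=\frac{(-1)^{\frac{n-3}2}|\Sph|}{4\pi^{n-1}}\\
\times\int_\Gamma\nu_x\cdot\frac{x_0-x}{|x_0-x|}\,
[\partial_r\mathcal D_r^{n-2}r^{n-2}\M f](x,|x_0-x|)\,dS(x)
\end{multline}
for odd $n$. The inversion formula
\begin{equation}\label{E:exact}
f(x_0)=[\N\M f](x_0)
\end{equation}
holds when $\Gamma$ is a sphere \cite{XW,Ku} or, more generally, an ellipsoid
\cite{Na,Ha}. Answering a question of Haltmeier, Agranovsky and Kunyansky
\cite[Theorem 1.1]{AK} proved the converse: if $\Gamma\in C^\infty$ and
\eqref{E:exact} holds for all $x_0\in\Omega$ and all smooth $f$ supported in
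$\Omega$, then $\Gamma$ is an ellipsoid. Our aim is to give a simpler proof of
this result. The proof yields the following statement, which contains it.

\begin{theorem}\label{T:Main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with $C^1$
boundary $\Gamma$, and let $B\subset\Omega$ be an open ball with center $x_0$.
If \eqref{E:exact} holds at this point $x_0$ for every $f\in C_c^\infty(B)$,
then $\Gamma$ is an ellipsoid.
\end{theorem}

\subsection{Earlier proofs}

The argument in \cite{AK} starts from a theorem of Natterer \cite{Na} and
Haltmeier \cite{Ha} which expresses the error $f-\N\M f$ through the Radon
transform of the characteristic function of $\Omega$. Exactness forces this
Radon transform, or its Hilbert transform when $n$ is even, to be a polynomial
in the offset of the hyperplane. The sections of $\Omega$ are then determined
with the help of Sard's theorem, their asymptotics near tangent hyperplanes
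and, for even $n$, the inversion of the finite Hilbert transform. Three moment
conditions finally identify the support function.

There is a second route from the same error formula. Koldobsky, Merkurjev and
Yaskin \cite{KMY} (odd $n$) and Agranovsky, Koldobsky, Ryabogin and Yaskin
\cite{AKRY} (even $n$) characterize ellipsoids by these polynomial properties.
They use identities, obtained by analytic continuation, between fractional
derivatives of the section function (or of its Hilbert transform) and Fourier
transforms of powers of the Minkowski functional $p$ of $\Omega$. This route,
too, needs only the hyperplanes passing near one point.

The proof below uses neither the error formula nor the sections of $\Omega$.
It works directly with \eqref{E:even} and \eqref{E:odd}, and its main step is
one change of variables. Three ingredients come from earlier work. Recognizing
an ellipsoid from the fact that $p(\xi)-p(-\xi)$ is linear and
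$p(\xi)^2+p(-\xi)^2$ is quadratic is the last step of
\cite[Proposition 3.3]{KMY}, the closest predecessor of our argument. Turning
the spheres through a point into hyperplanes by an inversion is a classical
device; see \cite{CQ,Ya}. Lemma \ref{L:Fourier} is a routine Fourier form of a
filtered backprojection, of the kind studied by Palamodov \cite{Pa}. What we
add is identity \eqref{E:key} and the observation that it reduces the theorem
to the smoothness of band-limited functions.

Section \ref{S:Prelim} recalls some textbook facts and derives \eqref{E:key}
in two lemmas. Section \ref{S:Proof} contains the proof of Theorem
\ref{T:Main}, and Section \ref{S:Remarks} comments on the method.

\section{Preliminaries}\label{S:Prelim}

Expressions \eqref{E:even} and \eqref{E:odd} commute with translations, so
from now on $x_0=0$. By linearity we may allow complex-valued $f$.

\subsection{Fourier and Hilbert transforms}

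In every dimension we write $\widehat h(\xi)=\int h(z)e^{-i\xi\cdot z}\,dz$.
We need three standard facts (see, e.g., \cite[Chapter VII]{Ho}).

\begin{enumerate}
\item[(a)] On $C_c^\infty(\R)$, the derivative is the Fourier multiplier
$i\tau$, and the Hilbert transform
$\mathcal Hg(t)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{g(s)}{t-s}\,ds$ is the
Fourier multiplier $-i\sgn\tau$.

\item[(b)] If smooth functions $h_t$ on $\R^n$ are supported in a fixed
compact set, and their derivatives of each order are bounded uniformly in $t$,
then $|\widehat{h_t}(\xi)|\le C(1+|\xi|)^{-n-1}$ with $C$ independent of $t$.
This follows by integration by parts.

\item[(c)] If $m$ is bounded and continuous on $\R^n$, and
$\int m\,\widehat h\,d\xi=0$ for all $h\in C_c^\infty(\{|z|>R\})$, then
$m\in C^\infty(\R^n)$. Indeed, the distribution $\widehat m$ is supported in
$\{|z|\le R\}$, so $m=m*\psi$ for any Schwartz function $\psi$ with
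$\widehat\psi=1$ near this ball.
\end{enumerate}

\subsection{The Minkowski functional}

Every $\xi\ne0$ can be written in exactly one way as $\xi=\mu x$ with $\mu>0$
and $x\in\Gamma$. The Minkowski functional of $\Omega$ is defined by
$p(\xi)=\mu$ and $p(0)=0$. It is continuous, $p(t\xi)=tp(\xi)$ for $t\ge0$,
and $\Omega=\{p<1\}$. In the coordinates $(\mu,x)$ the volume element is
\begin{equation}\label{E:polar}
d\xi=\mu^{n-1}(\nu_x\cdot x)\,d\mu\,dS(x),
\end{equation}
because $|\det(x,\mu e_1,\dots,\mu e_{n-1})|=\mu^{n-1}\,\nu_x\cdot x>0$ for an
orthonormal basis $e_1,\dots,e_{n-1}$ of the tangent space to $\Gamma$ at $x$.
We associate with $\Omega$ the bounded continuous function
\[
m(\xi)=e^{ip(\xi)}+e^{-ip(-\xi)},\qquad \xi\in\R^n .
\]

\subsection{Two lemmas}

The first lemma merges \eqref{E:even} and \eqref{E:odd}; after it the parity
of $n$ plays no role. Put $c_n=\frac12(2\pi)^{-n}$.

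\begin{lemma}\label{L:Fourier}
For $f\in C_c^\infty(\Omega)$ we have
\[
[\N\M f](0)=c_n\int_\Gamma(\nu_x\cdot x)\,J(x)\,dS(x),
\]
where
\begin{equation}\label{E:J}
J(x)=\int_\R|\lambda|^{n-1}
\left(\int_{\R^n}f(y)\,e^{i\lambda(|y|^2/2-x\cdot y)}\,dy\right)d\lambda .
\end{equation}
The inner integral in \eqref{E:J} decreases rapidly as $|\lambda|\to\infty$.
\end{lemma}

\begin{proof}
Fix $x\in\Gamma$. Define $g=g_x$ by $g(r^2)=\frac12|\Sph|\,r^{n-2}\M f(x,r)$
for $r>0$, and $g=0$ on $(-\infty,0]$. Since $f$ vanishes near $x$, we have
$g\in C_c^\infty(\R)$. Polar coordinates centered at $x$ give
\begin{equation}\label{E:ghat}
\widehat g(\tau)=\int_{\R^n}f(y)\,e^{-i\tau|y-x|^2}\,dy .
\end{equation}
As $\mathcal D_r$ is the derivative with respect to $r^2$,
\[
|\Sph|\,[\partial_r\mathcal D_r^{n-2}r^{n-2}\M f](x,r)=4r\,g^{(n-1)}(r^2).
\]
Insert this in \eqref{E:even} and \eqref{E:odd}, and in \eqref{E:even}
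substitute $s=r^2$ (a smooth change of variable preserves the principal
value). The result is
\[
[\N\M f](0)=\pi^{1-n}\int_\Gamma(\nu_x\cdot x)\,[Tg_x](|x|^2)\,dS(x),
\]
where $Tg=(-1)^{\frac{n-2}2}\mathcal Hg^{(n-1)}$ for even $n$ and
$Tg=(-1)^{\frac{n-1}2}g^{(n-1)}$ for odd $n$. By (a), in both cases $T$ is the
Fourier multiplier $|\tau|^{n-1}$. By \eqref{E:ghat}, the inner integral in
\eqref{E:J} is the Schwartz function $\widehat g(\tau)e^{i\tau|x|^2}$ taken at
$\tau=-\lambda/2$. Hence
\[
[Tg](|x|^2)=\frac1{2\pi}\int_\R|\tau|^{n-1}\,\widehat g(\tau)e^{i\tau|x|^2}d\tau
=\frac{J(x)}{2^{n+1}\pi}. \qedhere
\]
\end{proof}

The second lemma applies the inversion $z\mapsto2z/|z|^2$. This map is an
involution of $\R^n\setminus\{0\}$, and its differential is $2/|z|^2$ times a
reflection.

\begin{lemma}\label{L:inversion}
Let $f\in C_c^\infty(\Omega\setminus\{0\})$, and define
$h\in C_c^\infty(\R^n\setminus\{0\})$ by $h(z)=f(2z/|z|^2)$. Then
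\begin{equation}\label{E:key}
[\N\M f](0)=c_n\int_{\R^n}m(\xi)\,\widehat h(\xi)\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\Gamma$. Under the substitution $y=2z/|z|^2$, $\lambda=\mu|z|^2/2$ we
have
\[
\lambda\bigl(|y|^2/2-x\cdot y\bigr)=\mu-\mu x\cdot z,\qquad
|\lambda|^{n-1}\,d\lambda\,dy=|\mu|^{n-1}\,d\mu\,dz .
\]
To apply it in \eqref{E:J}, insert the factor $e^{-2\varepsilon|\lambda|}$,
$\varepsilon>0$, which makes the double integral absolutely convergent. Since
the inner integral in \eqref{E:J} decreases rapidly, we recover $J(x)$ as
$\varepsilon\to0$. Thus
\[
J(x)=\lim_{\varepsilon\to0+}\int_\R|\mu|^{n-1}e^{i\mu}\,
\widehat{h_{\varepsilon|\mu|}}(\mu x)\,d\mu,
\qquad\text{where } h_t(z)=e^{-t|z|^2}h(z).
\]
On the support of $h$ we have $|z|^2\ge\delta$ for some $\delta>0$. So the
derivatives of $h_t$ of order $k$ are at most $C_k(1+t)^ke^{-\delta t}$, which
is bounded for $t\ge0$. Since $x\ne0$, fact (b) and dominated convergence give
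\[
J(x)=\int_0^\infty\mu^{n-1}
\bigl[e^{i\mu}\,\widehat h(\mu x)+e^{-i\mu}\,\widehat h(-\mu x)\bigr]d\mu .
\]
Now Lemma \ref{L:Fourier} and \eqref{E:polar}, with $\xi=\mu x$ and
$\mu=p(\xi)$, yield
\[
[\N\M f](0)=c_n\int_{\R^n}
\bigl[e^{ip(\xi)}\,\widehat h(\xi)+e^{-ip(\xi)}\,\widehat h(-\xi)\bigr]d\xi .
\]
Replacing $\xi$ by $-\xi$ in the second term gives \eqref{E:key}.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

Let $\rho$ be the radius of $B$, and take any
$h\in C_c^\infty(\{|z|>2/\rho\})$. The function $f(y)=h(2y/|y|^2)$ belongs to
$C_c^\infty(B\setminus\{0\})$, so by Lemma \ref{L:inversion} and
\eqref{E:exact}
\[
c_n\int_{\R^n}m\,\widehat h\,d\xi=[\N\M f](0)=f(0)=0 .
\]
By (c), the function $m$ is smooth on $\R^n$, in particular at the origin.

For $t\ge0$ we have $m(t\xi)=e^{itp(\xi)}+e^{-itp(-\xi)}$. Differentiating
once and twice at $t=0+$, we find
\begin{align*}
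p(\xi)-p(-\xi)&=-i\sum_{j}\partial_jm(0)\,\xi_j,\\
p(\xi)^2+p(-\xi)^2&=-\sum_{j,k}\partial_j\partial_km(0)\,\xi_j\xi_k .
\end{align*}
Therefore $L(\xi)=p(\xi)-p(-\xi)$ is a real linear form, and
\[
Q(\xi)=p(\xi)p(-\xi)=\tfrac12\bigl(p(\xi)^2+p(-\xi)^2-L(\xi)^2\bigr)
\]
is a quadratic form. It is positive definite, because $p>0$ away from the
origin. Finally,
\[
Q(\xi)+L(\xi)-1=\bigl(p(\xi)-1\bigr)\bigl(p(-\xi)+1\bigr),
\]
and the last factor is positive. Hence $\Gamma=\{p=1\}=\{Q+L=1\}$, which is an
ellipsoid. \qed

\section{Concluding remarks}\label{S:Remarks}

\begin{itemize}
\item Identity \eqref{E:key} can be read in terms of wave propagation. If
$\Omega$ is the unit ball centered at $x_0=0$, then $m(\xi)=2\cos|\xi|$. The
right side of \eqref{E:key} is then the value at $z=0$, $t=1$ of the solution
of $u_{tt}=\Delta u$ with $u(\cdot,0)=h$ and $u_t(\cdot,0)=0$. This value is
zero because $h$ is supported in $\{|z|>2\}$ and waves travel with speed one.
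Section \ref{S:Proof} shows that the multiplier $m$ can propagate supports
over a bounded distance only when $\Gamma$ is an ellipsoid.

\item Formula \eqref{E:exact} was applied only to functions vanishing near
$x_0$. So, if $\Gamma$ is not an ellipsoid, then every point $x_0\in\Omega$
has sources $f$, supported arbitrarily close to $x_0$ but away from it, whose
reconstruction at $x_0$ is not zero.

\item Convexity served only to introduce the coordinates in \eqref{E:polar}.
The same proof applies to any bounded $C^1$ domain $\Omega\ni x_0$ that is
star-shaped in the sense that $\nu_x\cdot(x-x_0)>0$ on $\Gamma$.
\end{itemize}

\end{document}
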